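\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Shokurov's index conjecture for non-klt singularities]
{Where Shokurov's index conjecture fails for non-klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{abstract}
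We show that Shokurov's index conjecture fails, in large enough dimension, for every positive rational value $a$ of the minimal log discrepancy. For non-klt threefolds we settle it completely: it fails exactly for $a=1,\frac12,\frac13,\dots$, and for every other $a>0$ the index is at most $6/a$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

The minimal log discrepancy of a singularity is a rational number whose denominator divides the Cartier index of the canonical divisor. Shokurov asked whether, conversely, it controls the index.

\begin{conj}[Shokurov, cf.\ {\cite[Question 5.2]{Kaw15}}]\label{conj:index}
Fix $n\in\ZZ_{>0}$ and $a\in\mathbb{R}_{\ge0}$. As $x\in X$ ranges over the $n$-dimensional normal $\QQ$-Gorenstein germs with $\mld_x(X)=a$, the Cartier index of $K_X$ at $x$ remains bounded.
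\end{conj}

The conjecture is true for surfaces \cite{CH21}. For threefolds it is known when $a=0$, by Ishii \cite{Ish00} and Fujino \cite{Fuj01}, and for terminal and canonical singularities, by Kawamata \cite{Kaw92} and Kawakita \cite{Kaw15}. In every dimension it holds for toric singularities \cite{Amb09} and for quotient singularities \cite{NS25}.

Nakamura and Shibata \cite{NS26b} recently disproved it for $(n,a)=(3,1)$, using log canonical singularities that are not klt. Our first result extends their theorem, which is the case $n=3$, $\ell=k_1=1$ below, to all positive rational values of $a$.

\begin{thm}[see Theorem \ref{thm:examples}]\label{thm:A}
Let $k_1,\dots,k_\ell$ be positive integers, where $\ell\ge1$, and let $n\ge\ell+2$. For every positive common multiple $r$ of the $k_i$, there is an $n$-dimensional non-klt germ $x\in X$ of Cartier index $r$ with
\[
\mld_x(X)=\frac1{k_1}+\dots+\frac1{k_\ell}.
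\]
In particular, for every positive rational number $a=p/q$, Conjecture \ref{conj:index} fails for $(n,a)$ whenever $n\ge p+2$.
\end{thm}

Our main result shows that in dimension three these are the only values at which a non-klt counterexample exists.

\begin{thm}[$=$ Theorem \ref{thm:three}]\label{thm:B}
Let $x\in X$ be a three-dimensional normal $\QQ$-Gorenstein germ of Cartier index $r$ that is not klt. Suppose that $a:=\mld_x(X)>0$. Then at least one of the following holds.
\begin{enumerate}
\item $r\le 6/a$.
\item $a=1/k$ for an integer $k$, every divisor with center $x$ has log discrepancy in $\frac1k\ZZ$, and $x\in X$ is not a rational singularity.
\end{enumerate}
\end{thm}

The constant $6$ is optimal (Remark \ref{rmk:sharp}). Together with the known case $a=0$, the two theorems give the following.

\begin{cor}
For non-klt threefolds, Conjecture \ref{conj:index} fails if and only if $a=1/k$ for some $k\in\ZZ_{>0}$. The indices that occur for $a=1/k$ are exactly the positive multiples of $k$. For non-klt threefolds with rational singularities, the conjecture holds for every $a$.
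\end{cor}

In case (2) of Theorem \ref{thm:B}, the index can be large even though the log discrepancies have small denominators. The next theorem restricts this behavior for rational singularities of any dimension.

\begin{thm}[$=$ Theorem \ref{thm:rational}]\label{thm:C}
Let $x\in X$ be a log canonical germ with rational singularities, and let $d\in\ZZ_{>0}$. Suppose that $dK_X$ is Cartier at the generic point of every lc center, and that $d\,a_E(X)\in\ZZ$ for every divisor $E$ with center $x$. Then $dK_X$ is Cartier at $x$.
\end{thm}

We outline the proofs. The examples in Theorem \ref{thm:A} rest on the idea of \cite{NS26b}: a torsion translation of an abelian variety raises the index without changing the minimal log discrepancy. We combine it with a finite linear group that may contain reflections, and we let this group scale the cone so that no boundary divisor appears. Non-klt threefolds of large index already occur in \cite[Example 6.1]{Fuj01}.

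For Theorem \ref{thm:B} we follow Ishii and Fujino in studying the action of the Galois group of the index one cover on Poincar\'e residues. Since $a>0$, the lc centers are curves. The fiber over $x$ of a suitable dlt model of the cover is then either a fiber of a genus one fibration, or a chain or cycle of connected curves. We show that either a large subgroup fixes a divisor pointwise, which forces $a$ to be small, or the group acts by translations or rotations. Theorem \ref{thm:C} comes from the holomorphic Lefschetz formula. It is an analogue of the result of \cite[Theorem 3.10]{NS26a} that virtually free actions on klt singularities are free.

We neither prove nor disprove Conjecture \ref{conj:index} for klt singularities. Nakamura and Shibata proposed to repair the conjecture by assuming that $X$ is klt or that $a=0$. Theorem \ref{thm:A} shows that no positive rational value can be added to the second alternative. Theorems \ref{thm:B} and \ref{thm:C} suggest that the first may extend to rational singularities.

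\section{Preliminaries}

We use the terminology of \cite{KM98}. The index of a germ $x\in X$ means the Cartier index of $K_X$ at $x$. We put $\ee(\theta):=\exp(2\pi\sqrt{-1}\,\theta)$.

\begin{defi}
Let $X$ be a normal $\QQ$-Gorenstein variety. For a prime divisor $E$ on a normal birational model $f\colon X'\to X$, put $a_E(X):=1+\ord_E(K_{X'}-f^*K_X)$. For a closed point $x$, let $\mld_x(X)$ be the infimum of $a_E(X)$ over all $E$ with center $x$.

By a \emph{valuation} we mean $v=c\cdot\ord_E$ with $c\in\QQ_{>0}$, and we put $A_X(v):=c\,a_E(X)$.
\end{defi}

If $\mld_x(X)\ge0$, then $X$ is log canonical near $x$ and the infimum is attained.

For the rest of this section, let a finite group $G$ act on a normal quasi-projective variety $V$, freely in codimension one and fixing a closed point $o$. Let $X:=V/G$, and let $x$ be the image of $o$. Assume that $\OO_V(dK_V)$ is generated by a $d$-canonical form $\eta$ with $g^*\eta=\chi(g)\eta$, where $\chi$ is a character of $G$.

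\begin{defi}
Let $g\in G$. A valuation $v$ of $\CC(V)$ has \emph{type $g$} if $v(\varphi)\in\theta+\ZZ$ whenever $\varphi\in\CC(V)^\times$ satisfies $g^*\varphi=\ee(\theta)\varphi$.
\end{defi}

The following standard facts underlie the Reid--Tai criterion.

\begin{prop}\label{prop:quot}
\begin{enumerate}
\item The Cartier index of $dK_X$ at $x$ is the order of $\chi$.
\item If $v$ has center $o$ and type $g$, then $A_V(v)=m\,a_E(X)$ for some $m\in\ZZ_{>0}$ and some divisor $E$ with center $x$.
\item For every divisor $E$ with center $x$, there are $g\in G$ and a valuation $v$ of type $g$ with center $o$ such that
\[
a_E(X)=A_V(v)\in\tfrac{1}{d\,|\langle g\rangle|}\ZZ .
\]
Moreover, $g$ fixes pointwise the center of $v$ on every $G$-equivariant proper birational model of $V$.
\item Let $Z\to V$ be a $\langle g\rangle$-equivariant birational morphism, and let $z\in Z$ be a smooth point fixed by $g$. Let $z_1,\dots,z_n$ be local parameters at $z$ with $g^*z_i=\ee(w_i)z_i$, where the $w_i\in\QQ_{\ge0}$ are not all zero. Then the monomial valuation $v$ with $v(z_i)=w_i$ has type $g$, and
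\[
d\,A_V(v)=v(\varphi),\qquad\text{where }\ 
\eta=\varphi\cdot\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Bigr)^{\otimes d}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The divisor $mdK_X$ is Cartier at $x$ if and only if $u\eta^{\otimes m}$ is invariant for some unit $u$ at $o$. By evaluation at $o$, this is equivalent to $\chi^m=1$. This gives (1).

Since $V\to X$ is \'etale in codimension one, we have $A_V(v)=A_X(v|_{\CC(X)})$ (see the proof of \cite[Proposition 5.20]{KM98}). A valuation of type $g$ is integer-valued on $\CC(X)^\times$. This gives (2).

For (3), take a divisor $E'$ over $V$ lying above $E$, with ramification index $e$, and put $v:=\frac1e\ord_{E'}$. The inertia group of $E'$ is cyclic of order $e$. Let $g$ be the generator that multiplies a uniformizer by $\ee(1/e)$ modulo higher order terms. As $g$ acts trivially on the residue field of $E'$, it fixes the center of $v$ pointwise, and $v$ has type $g$. Finally, $d\,a_{E'}(V)\in\ZZ$.

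For (4), write an eigenfunction of $g$ as the quotient of an eigenfunction in $\OO_{Z,z}$ by an invariant function in $\OO_{Z,z}$. All monomials in the expansion of a regular eigenfunction have the same eigenvalue, so $v$ has type $g$. The displayed equality is the usual formula for the log discrepancy of a monomial valuation.
\end{proof}

\section{Counterexamples for all positive rational values}

For $\gamma\in\mathrm{GL}_\ell(\CC)$ of finite order with eigenvalues $\ee(\theta_i)$, where $0<\theta_i\le1$, put $\age'(\gamma):=\sum_i\theta_i$.

\begin{eg}[$X_{\Gamma,r}$]\label{eg:X}
Let $\Gamma\subset\mathrm{GL}_\ell(\CC)$ be any finite subgroup. Let $r$ be a positive multiple of the order of $\det\Gamma$, and let $n\ge\ell+2$. Take an abelian variety $B$ of dimension $n-\ell-1$ and an embedding of the cyclic group $\mu_{\ell r}$ into $B$. Let $L$ be the pullback to $B$ of an ample line bundle on $B/\mu_{\ell r}$. Put
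\[
Y:=\operatorname{Spec}\bigoplus_{j\ge0}H^0(B,L^{\otimes j}),\qquad V:=Y\times\Aff^\ell .
\]
The translation by $\xi\in\mu_{\ell r}$ lifts canonically to $L$, and so gives an automorphism $T_\xi$ of $Y$. It commutes with the scaling action of $\mathbb{G}_m$. Let $G:=\Gamma\times\mu_{\ell r}$ act on $V$ by
\[
(\gamma,\xi)\cdot(y,z):=\bigl(\det(\gamma)\cdot T_\xi(y),\ \xi\gamma z\bigr).
\]
Let $o\in V$ be the product of the vertex and the origin. Define $X_{\Gamma,r}:=V/G$, and let $x$ be the image of $o$.
\end{eg}

\begin{thm}\label{thm:examples}
The $n$-dimensional germ $x\in X_{\Gamma,r}$ is not klt, its index is $r$, and
\[
\mld_x(X_{\Gamma,r})=\min_{\gamma\in\Gamma}\age'(\gamma).
\]
\end{thm}

\begin{proof}
Let $\widetilde Y$ be the total space of $L^{-1}$, with zero section $B$. The natural morphism $\widetilde Y\to Y$ contracts $B$ to the vertex and is an isomorphism elsewhere. Put $Z:=\widetilde Y\times\Aff^\ell$.

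If $\xi\ne1$ or $\det\gamma\ne1$, then the fixed locus of $(\gamma,\xi)$ on $V$ lies over the vertex of $Y$. If $\xi=\det\gamma=1$ and $\gamma\ne1$, then $\gamma$ is not a reflection. Hence the action is free in codimension one.

Let $\omega_B$ be a non-zero invariant top form on $B$, and let $s$ be a local linear fiber coordinate on $\widetilde Y$. The form
\[
\omega:=\omega_B\wedge\frac{ds}{s}\wedge dz_1\wedge\dots\wedge dz_\ell
\]
does not depend on $s$, and it generates $\OO_V(K_V)$. Its character is $\chi(\gamma,\xi)=\det(\gamma)\,\xi^\ell$, which has image $\mu_r$. So the index is $r$ by Proposition \ref{prop:quot}(1). The divisor $B\times\Aff^\ell\subset Z$ has log discrepancy zero, so neither $V$ nor $X_{\Gamma,r}$ is klt at the given point.

Let $E$ be a divisor with center $x$, and take $g=(\gamma,\xi)$ and $v$ as in Proposition \ref{prop:quot}(3). Then $g$ has a fixed point on $Z$, hence on $B$, and so $\xi=1$. Choose the linear coordinates so that $\gamma^*z_i=\ee(\theta_i)z_i$ with $0<\theta_i\le1$. The number $v(z_i)$ is positive and lies in $\theta_i+\ZZ$, so $v(z_i)\ge\theta_i$. The form $\omega/(z_1\cdots z_\ell)$ has only simple poles, along a simple normal crossing divisor on $Z$. Therefore
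\[
a_E(X_{\Gamma,r})=A_V(v)\ge\sum_i v(z_i)\ge\age'(\gamma).
\]

Conversely, let $\gamma\in\Gamma$, choose $z_i$ and $\theta_i$ as above, and write $\det\gamma=\ee(\theta_0)$ with $0<\theta_0\le1$. At a point of $B\times\{0\}\subset Z$, give $s$ the weight $\theta_0$, each $z_i$ the weight $\theta_i$, and local parameters of $B$ the weight $0$. By Proposition \ref{prop:quot}(4), the resulting valuation has type $(\gamma,1)$ and log discrepancy $\age'(\gamma)$. Its center on $V$ is $o$. Proposition \ref{prop:quot}(2) now gives the opposite inequality.
\end{proof}

Theorem \ref{thm:A} is the case of the diagonal group $\Gamma=\mu_{k_1}\times\dots\times\mu_{k_\ell}$.

\begin{rmk}
If $\Gamma$ contains no reflections, the same computation gives $\min\age'=\mld_0(\Aff^\ell/\Gamma)$. Every klt surface singularity is a quotient singularity. So Conjecture \ref{conj:index} fails for $(4,a)$ whenever $a$ is the minimal log discrepancy of a klt surface germ.
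\end{rmk}

\section{Non-klt threefolds}

\begin{thm}\label{thm:three}
Let $x\in X$ be a three-dimensional non-klt germ of index $r$ with $a:=\mld_x(X)>0$. Then at least one of the following holds.
\begin{enumerate}
\item $ra\le6$.
\item $a=1/k$ for an integer $k$, every divisor with center $x$ has log discrepancy in $\frac1k\ZZ$, and $x\in X$ is not a rational singularity.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V\to X$ be the index one cover \cite[Definition 5.19]{KM98}. Its Galois group $G$ is cyclic of order $r$ and fixes the unique point $o$ over $x$. It acts on a generator $\omega$ of $\OO_V(K_V)$ by a faithful character $\chi$. The germ $o\in V$ is log canonical and not klt, and $\mld_o(V)\ge a>0$. After shrinking $X$, we may therefore assume that every lc center of $V$ is a curve through $o$.

We use the $G$-equivariant minimal model program for threefolds (see \cite[Example 2.21]{KM98} and \cite{Pro21}).

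\begin{claim}\label{claim:model}
There is a $G$-equivariant projective birational morphism $f\colon Y\to V$, with reduced exceptional divisor $S$, such that $(Y,S)$ is dlt, $K_Y+S=f^*K_V$, and $\Phi:=f^{-1}(o)$ is contained in $S$.
\end{claim}

\begin{proof}[Proof of Claim]
Take a $G\QQ$-factorial equivariant dlt blow-up $(Y_1,S_1)$ of $V$. Then $Y_1$ is klt and $K_{Y_1}\sim-S_1$. An equivariant $K_{Y_1}$-MMP over $V$ ends with a klt variety $Y_2$ on which $-S_2$ is nef over $V$, where $S_2$ is the transform of $S_1$. The pair $(Y_2,S_2)$ is crepant over $V$.

Since $V$ is not klt at $o$, the divisor $S_2$ meets the fiber over $o$. By \cite[Lemma 3.39(2)]{KM98}, it contains that fiber. Let $(Y,S)$ be an equivariant dlt blow-up of $(Y_2,S_2)$. As $S_2$ is $\QQ$-Cartier, its inverse image in $Y$ has pure codimension one, and hence lies in $S$.
\end{proof}

We recall the structure of dlt pairs \cite[Theorems 4.16 and 4.19]{Kol13}. The lc centers of $(Y,S)$ are the strata of $S$, and they are normal. The Poincar\'e residue $\sigma_W$ of $\omega$ along a stratum $W$ has divisor $-D_W$, where $(W,D_W)$ is dlt. Since $D_W$ is integral, it is the sum of the strata of codimension one in $W$.

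Each stratum maps onto an lc center of $V$, so it meets $\Phi$ and is not contracted to a point. Thus the strata are the components $S_j$ of $S$ together with smooth, pairwise disjoint double curves. No point lies on three components. Note also that $\Phi$ is connected.

\begin{claim}\label{claim:adj}
Let $W$ be a stratum, and let $H\subset G$ be a subgroup preserving $W$ and each $S_j$ that contains $W$. Let $F$ be a prime divisor over $W$ with center in $\Phi$. If $H$ preserves $F$ and acts trivially on it, then
\[
a\le\frac{1+\ord_F\sigma_W}{|H|}.
\]
\end{claim}

\begin{proof}[Proof of Claim]
Take an $H$-equivariant log resolution $Z$ of $(Y,S)$ and of the ideal of $\Phi$ that is an isomorphism at the generic point of $W$. By repeatedly blowing up the center of $F$, we may assume that $F$ is a divisor on the strict transform of $W$.

Let $c$ be the codimension of $W$ in $Y$, and let $z$ be a general point of $F$. Exactly $c+1$ components of the normal crossing divisor on $Z$ pass through $z$. They are the transforms $(s_i=0)$ of the components of $S$ containing $W$, and one divisor $(u=0)$ that maps to $o$. We choose $s_i$ and $u$ to be $H$-eigenfunctions. If $c=1$, we complete them to local parameters by an eigenfunction $y$, which is invariant because $H$ is trivial on $F$. If $c=2$, we omit $y$. With $\lambda:=1+\ord_F\sigma_W$, we have
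\[
\omega=(\text{unit})\cdot u^{\lambda}\,\frac{ds_1}{s_1}\wedge\dots\wedge\frac{ds_c}{s_c}\wedge\frac{du}{u}\wedge dy .
\]
So $\chi|_H$ is the $\lambda$-th power of the character of $u$, and the latter is therefore faithful.

Choose $h\in H$ with $h^*u=\ee(1/|H|)u$. Give $u$ the weight $1/|H|$ and $y$ the weight $0$. Give $s_i$ a weight $w_i\ge0$ with $h^*s_i=\ee(w_i)s_i$. By Proposition \ref{prop:quot}(4), this valuation has type $h$ and log discrepancy $\lambda/|H|$. Its center on $V$ is $o$, so Proposition \ref{prop:quot}(2) applies.
\end{proof}

\begin{claim}\label{claim:free}
Let $H\subset G$ be a subgroup of order $k$ such that $a\le1/k$. Suppose that $H$ contains the stabilizer of every point of $\Phi$, and that $H^1(\Phi,\QQ)^G\ne0$. Then \textup{(2)} holds.
\end{claim}

\begin{proof}[Proof of Claim]
Let $E$ be a divisor with center $x$. The element $g$ in Proposition \ref{prop:quot}(3) fixes a point of $\Phi$, so it lies in $H$. Hence $a_E(X)\in\frac1k\ZZ$. Since $0<a\le1/k$, we get $a=1/k$.

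Let $\bar f\colon Y/G\to X$ be the induced morphism. If $x\in X$ were rational, then $R^1\bar f_*\OO_{Y/G}$ would vanish at $x$. In the analytic topology, the exponential sequence embeds $R^1\bar f_*\ZZ$ into $R^1\bar f_*\OO_{Y/G}$, because $\bar f_*\OO_{Y/G}=\OO_X$. We would obtain $H^1(\Phi,\QQ)^G=H^1(\Phi/G,\QQ)=0$, a contradiction.
\end{proof}

\medskip\noindent
\textbf{Case 1: $S$ has a double curve.}
Define a graph $\mathcal{G}$ as follows. Its vertices are the connected components of $S_j\cap\Phi$, for all $j$. Its edges are the finitely many points of $\Phi$ that lie on double curves, each joining the two vertices that contain it. This graph is connected, has at least one edge, and has no loops. The group $G$ acts on it.

Let $S_j\to C_j$ be the Stein factorization of $f|_{S_j}$. Then $C_j$ is a smooth curve, and the vertices belonging to $S_j$ are fibers over $C_j$. Every component of $D_{S_j}$ dominates $C_j$. Since $K_{S_j}+D_{S_j}\sim0$, the degree of $D_{S_j}$ over $C_j$ is at most two. So every vertex has valence at most two, and $\mathcal{G}$ is a path or a cycle.

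Let $H$ be the subgroup fixing all vertices and edges, and put $k:=|H|$. Apply Claim \ref{claim:adj} to a double curve $W$ and a point $F\in W\cap\Phi$. Since $D_W=0$, we get $a\le1/k$. If $[G:H]\le2$, then $ra\le2$.

Otherwise $G/H$ is a cyclic group of order at least three acting faithfully on $\mathcal{G}$. Hence $\mathcal{G}$ is a cycle and $G/H$ acts by rotations. The stabilizer of a point of $\Phi$ fixes a vertex or an edge, so it lies in $H$. The group $G$ acts trivially on $H^1(\mathcal{G},\QQ)=\QQ$, and this space injects equivariantly into $H^1(\Phi,\QQ)$ by the Mayer--Vietoris sequence. So Claim \ref{claim:free} gives (2).

\medskip
In the remaining cases, $S$ has no double curve. Each component of $S$ meets the connected set $\Phi\subset S$, so $S$ is irreducible. It is klt with $K_S\sim0$, and thus has Du Val singularities. Let $T\to S$ be the minimal resolution. The action of $G$ lifts to $T$, and $\sigma_S$ pulls back to a nowhere vanishing $2$-form $\sigma$ with $g^*\sigma=\chi(g)\sigma$.

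The Stein factorization of $T\to f(S)$ is a relatively minimal genus one fibration. The inverse image $\Psi\subset T$ of $\Phi$ is the support of one of its fibers. We divide into cases according to the Kodaira type of this fiber \cite{Kod63}. In Cases 2 and 3, it does not matter whether the fiber is multiple.

\medskip\noindent
\textbf{Case 2: $\Psi$ is a smooth elliptic curve.}
Here $\Psi\simeq\Phi$. Let $H$ be the kernel of the action on $\Psi$, and put $k:=|H|$. Claim \ref{claim:adj} gives $a\le1/k$. If a generator of $G$ has a fixed point on $\Psi$, then $[G:H]\le6$, and so $ra\le6$. Otherwise $G/H$ acts by translations. It then acts freely on $\Phi$ and trivially on $H^1(\Phi,\QQ)$, so Claim \ref{claim:free} gives (2).

\medskip\noindent
\textbf{Case 3: $\Psi$ has type $\mathrm{I}_b$ with $b\ge1$.}
The normalization of $\Psi$ consists of curves $F_i\simeq\mathbb{P}^1$, indexed by $i\in\ZZ/b\ZZ$, where $\infty\in F_i$ is glued to $0\in F_{i+1}$. The group $G$ permutes these $2b$ points through the dihedral group of order $2b$. Let $H$ be the kernel of this permutation action, put $k:=|H|$, and let $h$ generate $H$.

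Let $\zeta_i\in\mu_k$ be the eigenvalue of $h^*$ on the cotangent line of $F_i$ at $0$. The eigenvalue at $\infty$ is then $\zeta_i^{-1}$. Evaluating $h^*\sigma=\chi(h)\sigma$ at the nodes, we obtain
\[
\zeta_{i+1}=\chi(h)\,\zeta_i\qquad\text{for all } i.
\]
Since $\chi(h)$ generates $\mu_k$, some $\zeta_i$ equals $1$. Then $H$ acts trivially on $F_i$, and Claim \ref{claim:adj} gives $a\le1/k$. If $[G:H]\le2$, then $ra\le2$.

Otherwise $G/H$ acts on the cycle by rotations. Each fiber of $\Psi\to\Phi$ is a point or a chain of smooth rational curves, and no non-trivial rotation preserves such a set. Hence $H$ contains the stabilizer of every point of $\Phi$. Moreover, $G$ acts trivially on $H^1(\Phi,\QQ)\simeq H^1(\Psi,\QQ)=\QQ$. So Claim \ref{claim:free} gives (2).

\medskip\noindent
\textbf{Case 4: $\Psi$ has additive type.}
Pass to the minimal blow-up of $T$ on which the fiber has simple normal crossing support. The group $G$ acts on it and preserves the multiplicities of the components of the fiber. Let $F\simeq\mathbb{P}^1$ be a component that meets at least three others.

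For type $\mathrm{I}_b^*$ with $b\ge0$, let $H$ be the subgroup preserving each of the four components of multiplicity one. Since $G$ is cyclic, $[G:H]\le4$. For the other types, $F$ is unique and has exactly three neighbors, and we let $H$ be the subgroup preserving each of them. The numerical data are as follows.
\[
\begin{array}{c|c|c|c}
\text{type} & \text{multiplicities of the neighbors} & [G:H] & 1+\ord_F\sigma\\ \hline
\mathrm{II} & 1,2,3 & 1 & 5\\
\mathrm{III} & 1,1,2 & \le2 & 3\\
\mathrm{IV} & 1,1,1 & \le3 & 2\\
\mathrm{I}_b^* & 1,1,1,1\ \text{ or }\ 1,1,2 & \le4 & 1\\
\mathrm{IV}^* & 2,2,2 & \le3 & 1\\
\mathrm{III}^* & 2,3,3 & \le2 & 1\\
\mathrm{II}^* & 3,4,5 & 1 & 1
\end{array}
\]
In every case, $H$ preserves $F$ and fixes at least three of its points, so it acts trivially on $F$. By Claim \ref{claim:adj},
\[
ra\le[G:H]\,(1+\ord_F\sigma)\le6 .\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:sharp}
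The constant $6$ cannot be lowered. Take a surface germ whose minimal resolution consists of a $(-2)$-curve meeting three disjoint curves of self-intersection $-2$, $-3$ and $-6$, all smooth and rational. This germ is rational and log canonical, and the four curves have log discrepancies $0$, $\frac12$, $\frac13$ and $\frac16$. Its product with $\Aff^1$ has $a=1$ and index divisible by $6$. By Theorem \ref{thm:three}, the index is exactly $6$.
\end{rmk}

\begin{rmk}
Non-klt threefolds with $1/a\notin\ZZ$ do exist. Let $V\subset\Aff^3\times\Aff^1_t$ be defined by $y_1^3+y_2^3+y_3^3=0$, and let $g$ multiply $y_1$ and $t$ by $\ee(1/3)$. On the blow-up along the $t$-axis, $g$ has weights $(0,\frac13,\frac13)$ at each fixed point over the origin, where the first coordinate defines the exceptional divisor. The argument of Theorem \ref{thm:examples} shows that $V/\langle g\rangle$ has $a=\frac23$ and $r=3$.
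\end{rmk}

\section{Rational singularities in arbitrary dimension}

\begin{thm}\label{thm:rational}
Let $x\in X$ be a log canonical germ with rational singularities, and let $d\in\ZZ_{>0}$. Suppose that $dK_X$ is Cartier at the generic point of every lc center, and that $d\,a_E(X)\in\ZZ$ for every divisor $E$ with center $x$. Then $dK_X$ is Cartier at $x$.
\end{thm}

\begin{proof}
Let $V\to X$ be the index one cover of $dK_X$, let $g$ generate its Galois group, and let $o$ be the point over $x$. The sheaf $\OO_V(dK_V)$ has a generator $\eta$ with $g^*\eta=\ee(\theta)\eta$ for some $\theta\in\QQ$. By Proposition \ref{prop:quot}(1), it is enough to show that $\theta\in\ZZ$.

The variety $V$ is log canonical, and its lc centers map onto lc centers of $X$. By assumption, the cover is \'etale at their generic points, so $V$ has rational singularities there. By a theorem of Alexeev and Hacon \cite[Theorem 1.2]{AH12}, every irreducible component of the non-rational locus of a log canonical variety is an lc center. Hence $V$ has rational singularities.

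Let $\pi\colon Z\to V$ be an equivariant projective resolution such that $D:=\pi^{-1}(o)_{\mathrm{red}}$ is a simple normal crossing divisor. By Hodge theory, the map $H^i(D,\CC)\to H^i(D,\OO_D)$ is surjective. It factors through the analytic stalk $(R^i\pi_*\OO_Z)_o$. So $H^i(D,\OO_D)=0$ for $i>0$, and
\[
\sum_i(-1)^i\operatorname{tr}\bigl(g^*\mid H^i(D,\OO_D)\bigr)=1 .
\]
Resolve $\OO_D$ by the structure sheaves of the closed strata of $D$. Strata that are moved by $g$ contribute nothing to the trace. Each of the other strata contributes its holomorphic Lefschetz number, up to sign. On a smooth projective variety, this number vanishes when there is no fixed point \cite{AB68}. Therefore $g$ fixes a point $z\in D$.

Let $v$ be a monomial valuation at $z$ as in Proposition \ref{prop:quot}(4), with all weights positive. It has center $o$ and type $g$. The function $\varphi$ in that statement satisfies $g^*\varphi=\ee(\theta)\varphi$, so $d\,A_V(v)=v(\varphi)\in\theta+\ZZ$. On the other hand, $d\,A_V(v)\in\ZZ$ by Proposition \ref{prop:quot}(2) and our assumption. Thus $\theta\in\ZZ$.
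\end{proof}

\begin{rmk}
Rationality cannot be dropped. The examples of \cite{NS26b} satisfy all the other hypotheses with $d=1$, and their indices are arbitrary.
\end{rmk}

\end{document}
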